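\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=2.35cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ub}{\overline{u}}

\begin{document}

\title[Optimal smoothing and convergence rates]{Porous media equations with two weights:\\ optimal smoothing and convergence rates\\ under a Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider weighted porous media equations with homogeneous Dirichlet or Neumann conditions, assuming only a Poincar\'e inequality with spectral gap $\lambda$. We bound the distribution function of solutions with $L^q$ data, $q\ge1$, and show that explicit solutions attain the bound up to a constant factor. In particular $\exp(\alpha t|u(t)|^{m-1})$ is integrable on $\{|u(t)|>1\}$ for all $\alpha<4m\lambda$, and this range is optimal. Conversely, any single $L^q$-$L^\varrho$ smoothing effect, $1\le q<\varrho<\infty$, implies the Poincar\'e inequality. For the Neumann problem we find, in every $L^\varrho$ with $\varrho<\infty$, the optimal exponential rate of convergence to the mean value $\ub\neq0$ for general $L^1$ data. For nonnegative data the optimal $L^2$ rate is $\min\{m,2\}\lambda\ub^{m-1}$, which agrees with the linearized one if and only if $m\le2$.
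\end{abstract}

\maketitle
\footnotesize
\tableofcontents
\normalsize

\section{Introduction}

Let $\Omega\subseteq\mathbb R^N$ be a domain, $m>1$, and let $\rho_\nu,\rho_\mu$ be positive weights. This paper determines how much smoothing, and how fast a convergence to equilibrium, a spectral gap guarantees for
\begin{equation}\label{pme}
\begin{cases}
\rho_\nu u_t=\operatorname{div}(\rho_\mu\nabla(u^m)) & \text{in }\Omega\times(0,\infty),\\
u(\cdot,0)=u_0 & \text{in }\Omega,
\end{cases}
\end{equation}
with either the Dirichlet condition $u=0$ or the Neumann condition $\rho_\mu\,\partial(u^m)/\partial\mathbf n=0$. Here $u^m=|u|^{m-1}u$. We write $\mathrm d\nu=\rho_\nu\dd\mathbf x$, $\mathrm d\mu=\rho_\mu\dd\mathbf x$ and
\[
\theta=\frac1{m-1},\qquad \|f\|_p=\|f\|_{L^p(\Omega;\nu)},\qquad \|\nabla f\|=\|\nabla f\|_{L^2(\Omega;\mu)},\qquad \overline f=\int_\Omega f\dd\nu .
\]
In the Neumann case $\nu(\Omega)$ is assumed to be finite. Multiplying both weights by a constant, we then take $\nu(\Omega)=1$. To treat the two problems together we set
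\[
V=W_0^{1,2}(\Omega;\nu,\mu),\ \ \iota=0\ \ \text{(Dirichlet)},\qquad V=W^{1,2}(\Omega;\nu,\mu),\ \ \iota=1\ \ \text{(Neumann)}.
\]
The only functional inequality we assume is the \emph{Poincar\'e inequality}
\begin{equation}\label{poin}
\lambda\,\|f-\iota\overline f\|_2^2\le\|\nabla f\|^2\qquad\forall f\in V ,
\end{equation}
for some $\lambda>0$.

Grillo, Muratori and Porzio \cite{GMP} proved that \eqref{poin} implies $L^q$-$L^\varrho$ smoothing effects for all $1\le q<\varrho<\infty$, and that solutions may nevertheless be unbounded at all times. They obtained converse implications when $\nu(\Omega)<\infty$, for $q<m+1\le\varrho$ in the Dirichlet case and for $m\le q<m+1\le\varrho$ in the Neumann case. The growth of the smoothing constant in $\varrho$ was later computed, for $\iota=0$, in the proof of \cite[Th.~2.1]{GM16}. Summing the exponential series, that computation gives integrability of $\exp(\alpha t|u(t)|^{m-1})$ on $\{|u(t)|>1\}$ for $\alpha<4m\lambda/e$.

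Our first result is the optimal form of these estimates. With $\tau=4m\lambda t$, in the Dirichlet case it reads
\begin{equation}\label{introtail}
\nu\big(|u(t)|>k\big)\le C(m,q)\,\|u_0\|_q^q\,k^{1-q}\,\tau^{\frac1{m-1}}\,e^{-\tau k^{m-1}}\qquad\text{whenever }\tau k^{m-1}\ge1 .
\end{equation}
In the Neumann case the same bound holds with the additional factor $\exp(b\tau\|u_0\|_1^{m-1})$ and a constant depending also on $b$. Every $b>1$ is allowed, and no $b<1$ is. For the weights $\rho_\nu=\rho_\mu=e^{-x}$ on the half-line, \eqref{introtail} is attained up to a constant factor for every admissible $t,k,q$. We also prove the converse implications for all $1\le q<\varrho<\infty$, and without assuming $\nu(\Omega)<\infty$ in the Dirichlet case.

We then turn to the long-time behaviour of the Neumann problem when the mean value $\ub=\overline{u_0}$ is not zero. Exponential convergence of bounded solutions to $\ub$ goes back to Alikakos and Rostamian \cite{AR} in the unweighted case. Under a Sobolev inequality it takes place at the rate $m\lambda|\ub|^{m-1}$ predicted by linearization \cite{GM13}. Under \eqref{poin} alone, \cite{DGGW} and \cite{GMP} give algebraic rates for unbounded data, while \cite[Th.~5.13]{GMP} gives, for bounded data, a non-explicit exponential rate depending on $\|u_0\|_\infty$. More recently Sun \cite{Sun} proved exponential decay of $\log(\|u(t)\|_p/\ub)$ for nonnegative $L^1$ data, when $\rho_\nu=\rho_\mu$ is log-concave on $\mathbb R^N$. For $p=2$, and in our normalization, his result gives the rate $2m(m+1)^{-2}\lambda\ub^{m-1}$ for $\|u(t)-\ub\|_2$.

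We show that for all $L^1$ data, all $\varrho\in[1,\infty)$ and all $\sigma<\sigma_\varrho$ the norm $\|u(t)-\ub\|_\varrho$ decays at least like $\exp(-\sigma\lambda|\ub|^{m-1}t)$, where
\begin{equation}\label{sigma}
\sigma_\varrho=\max_{0\le r\le1/\varrho}4r\min\{c,\,m(1-r)\},\qquad
c=\begin{cases}1&\text{for data of one sign},\\[1mm] \displaystyle\min_{s\ge0}\frac{1+s^m}{1+s}&\text{for general data}.\end{cases}
\end{equation}
In both classes of data $\sigma_\varrho$ is optimal. For nonnegative data one has $\sigma_2=\min\{m,2\}$, and $\sigma_1=4(m-1)/m$ if $m\ge2$. Thus the linearized rate fails in general when $m>2$. The obstruction is a front which invades a thin end of $\Omega$, and $c$ is its speed in our example. The term $4mr(1-r)$ is familiar from the $L^{1/r}$ theory of linear diffusions; see \cite{CGR} for $L^p$ convergence under a Poincar\'e inequality. We do not identify the best constant $C(m,q)$, and we make no claim about the endpoints $b=1$ and $\sigma=\sigma_\varrho$.

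Several tools are borrowed. Time monotonicity is due to B\'enilan and Crandall \cite{BC}. For its use in reducing smoothing effects to elliptic inequalities, and for the use of potentials of solutions, see \cite{BV}. Exponential test functions in \eqref{poin} are classical in concentration of measure \cite{AS}. The converse implications use dyadic truncation as in \cite{Maz,BCLS}, and the equivalence of defective and genuine Poincar\'e inequalities is known for irreducible Dirichlet forms \cite{Wang}. The extremal solutions are, after a change of variable, the logarithmic Barenblatt solutions for the density $|\mathbf x|^{-2}$, see \cite{NR,IS}.

\medskip
\noindent\textbf{Plan of the paper.} Section \ref{sec:pre} collects the properties of solutions that we need. Section \ref{sec:smo} contains the bound on the distribution function (Theorem \ref{thm:tail}) and the converse implications (Theorem \ref{thm:conv}). Convergence to the mean value is the subject of Section \ref{sec:asy} (Theorem \ref{thm:rate}). Section \ref{sec:ex} proves that the estimates are sharp.

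\section{Weighted Sobolev spaces and energy solutions}\label{sec:pre}

As in \cite{GMP}, the positive weights $\rho_\nu$ and $\rho_\mu$ are locally of class $C^{3,\alpha}$ and $C^{2,\alpha}$, respectively. The space $W^{1,2}(\Omega;\nu,\mu)$ consists of the $f\in W^{1,1}_{loc}(\Omega)$ with $\|f\|_2+\|\nabla f\|<\infty$, and $W^{1,2}_0(\Omega;\nu,\mu)$ is the closure of $C_c^\infty(\Omega)$ in it. We use the following facts from \cite[Sec.~3]{GMP}.

\begin{proposition}\label{pro:basic}
For $u_0\in L^1(\Omega;\nu)\cap L^\infty(\Omega)$ each of the two problems has a unique energy solution $u$. It has the semigroup property, $u\in C((0,\infty);L^2(\Omega;\nu))$, $u^m\in L^2((0,T);V)$ for all $T>0$, and
\begin{gather}
\int_\Omega(u(t_2)-u(t_1))\varphi\dd\nu=-\int_{t_1}^{t_2}\!\!\int_\Omega\nabla(u^m)\cdot\nabla\varphi\dd\mu\dd t\qquad\forall\varphi\in V,\ 0\le t_1<t_2,\label{weak}\\
\|u(t)\|_p\le\|u_0\|_p\quad(1\le p\le\infty),\qquad (m+1)\int_0^\infty\|\nabla(u^m)\|^2\dd t\le\|u_0\|_{m+1}^{m+1}.\label{energy}
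\end{gather}
Any two solutions satisfy
\begin{equation}\label{contr}
\int_\Omega(u(t)-v(t))_+\dd\nu\le\int_\Omega(u_0-v_0)_+\dd\nu .
\end{equation}
In the Neumann case the mean value is preserved.
\end{proposition}

In the Dirichlet case \cite{GMP} places $u^m(t)$ in the closure of $C_c^\infty(\Omega)$ for the norm $\|f\|_{(m+1)/m}+\|\nabla f\|$. Bounded elements of this space belong to $V$, by truncation. For $u_0\in L^1(\Omega;\nu)$, \emph{the solution} is the $L^1$ limit of the solutions with truncated data, which exists by \eqref{contr}. It is the energy solution if also $u_0\in L^{m+1}(\Omega;\nu)$.

Let $u_0\ge0$. Comparing $u$ with the solution whose datum is $\min\{u_0,k\}$, we get
\begin{equation}\label{level}
\int_\Omega(u(t)-k)_+\dd\nu\le\int_\Omega(u_0-k)_+\dd\nu\qquad\forall k>0 .
\end{equation}
Moreover, for $\kappa>1$ the function $\kappa^\theta u(\cdot,\kappa t)$ is the solution with datum $\kappa^\theta u_0\ge u_0$. Hence \cite{BC}
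\begin{equation}\label{BC}
t\mapsto t\,u(t)^{m-1}\quad\text{is nondecreasing.}
\end{equation}

The next lemma is a standard chain rule, see \cite{AL}.

\begin{lemma}\label{lem:chain}
Let $u$ be as in Proposition \ref{pro:basic}. Let $\Psi\in C^1((0,\infty)\times\mathbb R)$ be convex in its second variable $r$, with $\Psi_r$ a locally Lipschitz function of $(t,r^m)$. In the Dirichlet case assume that $\Psi$ vanishes near $(0,\infty)\times\{0\}$. Let $\zeta\equiv1$ or, in the Neumann case, $0\le\zeta\in V\cap L^\infty(\Omega)$. Then $t\mapsto\int_\Omega\Psi(t,u)\zeta\dd\nu$ is locally absolutely continuous on $(0,\infty)$ and
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\Psi(t,u)\zeta\dd\nu=\int_\Omega\Psi_t(t,u)\zeta\dd\nu-\int_\Omega\nabla\big(\zeta\Psi_r(t,u)\big)\cdot\nabla(u^m)\dd\mu .
\]
\end{lemma}
\begin{proof}
The function $\varphi(t)=\zeta\Psi_r(t,u(t))$ belongs to $L^2_{loc}((0,\infty);V)$. By convexity and \eqref{weak}, for a.e.\ $t$ and small $h$ of either sign,
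\[
\int_\Omega\big[\Psi(t,u(t+h))-\Psi(t,u(t))\big]\zeta\dd\nu\ge-\int_\Omega\nabla\varphi(t)\cdot\Big(\int_t^{t+h}\nabla(u^m)\dd s\Big)\dd\mu .
\]
Divide by $h$ and integrate over $t\in(t_1,t_2)$. The time averages of $\nabla(u^m)$ converge in $L^2$, so the limits $h\downarrow0$ and $h\uparrow0$ give the two opposite inequalities in the integrated form of the claim.
\end{proof}

\section{Smoothing estimates: the Dirichlet and the Neumann problem}\label{sec:smo}

\subsection{Estimates on the distribution function}
In the three lemmas below we assume \eqref{poin} with $4m\lambda=1$. This is achieved by replacing $\rho_\mu$ with $\rho_\mu/(4m\lambda)$ and $t$ with $4m\lambda t$. We fix $b>1$ and a nontrivial datum $0\le u_0\in L^1(\Omega;\nu)\cap L^\infty(\Omega)$, and we set
\[
S(t)=t\,u(t)^{m-1},\qquad n(t,s)=\nu(S(t)>s),\qquad M_0=\iota\sqrt b\,\|u_0\|_1^{m-1}.
\]
Constants $C$ depend only on $m$, $b$ and, when it appears, $q$. We call $g:[0,\infty)\to[0,\infty)$ \emph{admissible} if it is locally Lipschitz, nondecreasing and zero on $[0,1]$. To such a $g$ we associate
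\[
h(s)=\int_0^sg'(r)^2r^{-\theta}\dd r,\qquad H(s)=\theta\int_0^sr^{\theta-1}h(r)\dd r,\qquad \mathcal H(t)=\int_\Omega H(S(t))\dd\nu .
\]

\begin{lemma}\label{lem:basic}
If $g$ is admissible, then $\mathcal H$ is locally absolutely continuous and nondecreasing, it vanishes for small $t$, and for a.e.\ $t>0$
\begin{equation}\label{basic}
\frac14\int_\Omega g(S)^2\dd\nu-\frac\iota4\Big(\int_\Omega g(S)\dd\nu\Big)^2\le\int_\Omega S^\theta h(S)\dd\nu-\frac t\theta\,\mathcal H'(t).
\end{equation}
\end{lemma}
\begin{proof}
Monotonicity follows from \eqref{BC}, and $\mathcal H(t)=0$ for small $t$ because $u$ is bounded. Apply Lemma \ref{lem:chain} to $\Psi(t,r)=H(tr_+^{m-1})$, for which $\Psi_r(t,u)=t^\theta h(S)$ and $\Psi_t(t,u)=\theta S^\theta h(S)/t$. On $\{S>1\}$ we have $\nabla(u^m)=m\theta\,t^{-\theta-1}S^\theta\nabla S$. Therefore
\[
t\,\mathcal H'(t)=\theta\int_\Omega S^\theta h(S)\dd\nu-m\theta\,\|\nabla g(S)\|^2 .
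\]
Now use \eqref{poin} with $f=g(S)$ and $m\lambda=1/4$.
\end{proof}

Dropping the last term in \eqref{basic} already gives exponential tails, with a non-optimal exponent.

\begin{lemma}\label{lem:rough}
There is $\ell=\ell(m,b)\ge1$ such that, for all $T>0$, $t\in(0,T]$ and $s\ge s_0:=\ell+TM_0$,
\begin{equation}\label{rough}
E(t,s):=\int_{\{S(t)>s\}}S(t)^\theta\dd\nu\le e\,t^\theta\|u_0\|_1\,e^{-(s-s_0)/\ell}.
\end{equation}
Moreover
\begin{equation}\label{L2}
\|u(t)\|_2^2\le C\,(t^{-\theta}+M_0^\theta)\|u_0\|_1\qquad\forall t>0 .
\end{equation}
\end{lemma}
\begin{proof}
Put $\kappa=(1-b^{-\theta/2})/4$ and $\ell=e(2+\theta^2/2)/\kappa$. For $s\ge s_0$ take $g(r)=r^{\theta/2}\min\{(r-s)_+/\ell,1\}$. Then $h=0$ on $[0,s]$ and
\[
h\le\frac2\ell+\frac{\theta^2}{2s}\le\frac\kappa e .
\]
In the Neumann case $n(t,s)\le\nu(u(t)>M_0^\theta)\le b^{-\theta/2}$. By the Cauchy--Schwarz inequality, the left hand side of \eqref{basic} is thus in both cases at least $\kappa\int g(S)^2\dd\nu\ge\kappa E(t,s+\ell)$. Since $\mathcal H'\ge0$, we obtain $E(t,s+\ell)\le E(t,s)/e$ for a.e.\ $t\le T$. Iterating from $E(t,s_0)\le t^\theta\|u_0\|_1$ gives \eqref{rough} for a.e.\ $t$, and then for all $t\le T$ by Fatou's lemma.

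Finally, with $T=t$,
\[
t^{2\theta}\|u(t)\|_2^2=\theta\int_0^\infty s^{\theta-1}E(t,s)\dd s\le C\,s_0^\theta\,t^\theta\|u_0\|_1,
\]
which is \eqref{L2}.
\end{proof}

To reach the exact exponent and the exact prefactor we keep the last term of \eqref{basic} and average in time.

\begin{lemma}\label{lem:aver}
Let $q>1$, $a=\theta(q-1)$, $T>0$ and $s_0=\ell+TM_0$. Then
\[
\mathcal N(s):=\int_0^Tt^{-\theta q-1}n(t,s)\dd t\le C\,\|u_0\|_q^q\,s^{-a}e^{s_0-s}\qquad\forall s\ge s_0 .
\]
\end{lemma}
\begin{proof}
We first estimate $\mathcal N(s_0)$. With $k=(s_0/t)^\theta$, inequality \eqref{level} gives $n(t,s_0)\le\frac2k\int_{\{u_0>k/2\}}u_0\dd\nu$. Changing variable from $t$ to $k$,
\begin{equation}\label{start}
\mathcal N(s_0)\le\frac2\theta\,s_0^{-\theta q}\int_\Omega u_0\int_0^{2u_0}k^{q-2}\dd k\dd\nu=\frac{2^q}a\,s_0^{-\theta q}\,\|u_0\|_q^q .
\end{equation}

Let $g$ be admissible and zero on $[0,s_0]$, and set $\omega(s)=(1+s-s_0)^{-2}$. In the Neumann case $s_0\ge t\|u_0\|_1^{m-1}$ for $t\le T$, so \eqref{rough} yields $n(t,s)\le e^{1-(s-s_0)/\ell}$ for $s\ge s_0$. Hence, in that case,
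\[
\Big(\int_\Omega g(S)\dd\nu\Big)^2=\Big(\int_{s_0}^\infty g'\,n(t,s)\dd s\Big)^2\le C\int_{s_0}^\infty g'^2\,\omega\,n(t,s)\dd s .
\]
Multiply \eqref{basic} by $t^{-\theta q-1}$ and integrate over $(0,T)$. An integration by parts shows that
\[
\frac1\theta\int_0^Tt^{-\theta q}\mathcal H'\dd t\ge q\int_0^Tt^{-\theta q-1}\mathcal H\dd t .
\]
We write each integral over $\Omega$ in terms of $n(t,s)$ and use $(s^\theta h-qH)'=g'^2-as^{\theta-1}h$. The result is
\begin{equation}\label{hardy}
\int_{s_0}^\infty B\,\mathcal N\dd s\le C\int_{s_0}^\infty g'^2\,\omega\,\mathcal N\dd s,\qquad B:=\tfrac12gg'-g'^2+a\,s^{\theta-1}h .
\end{equation}

Let $\gamma(s)=e^{(s-s_0)/2}(s/s_0)^{a/2}$, so that $\gamma'=\frac\gamma2(1+\frac as)$ and $\gamma(s+1)\le C\gamma(s)$. Given $\Sigma\ge s_0+1$, choose
\[
g(s)=\begin{cases}
\gamma(s_0+1)(s-s_0)_+ & s\le s_0+1,\\
\gamma(s) & s_0+1\le s\le\Sigma,\\
\gamma(\Sigma)\big(1+\frac14\min\{s-\Sigma,1\}\big) & s\ge\Sigma .
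\end{cases}
\]
Then $g'\le C\gamma$ on $(s_0,\Sigma+1)$. On $(s_0,s_0+1)$ we have $B\ge-C$. On $(s_0+1,\Sigma)$ the inequality $\gamma'^2\ge\frac14(\gamma^2)'$ gives $h(s)\ge\frac14s^{-\theta}(\gamma(s)^2-\gamma(s_0+1)^2)$, whence
\[
B\ge-\frac{a\gamma^2}{4s}\Big(1+\frac as\Big)+\frac a{4s}\big(\gamma^2-\gamma(s_0+1)^2\big)\ge-\frac{a^2\gamma^2}{4s^2}-C .
\]
Since $s^{-2}\le\omega$ and $\omega\gamma^2\ge1/C$, we conclude that $B\ge-C\omega\gamma^2$ on the whole of $(s_0,\Sigma)$. Finally, $B\ge\gamma(\Sigma)^2/16$ on $(\Sigma,\Sigma+1)$, and $B\ge0=g'$ beyond $\Sigma+1$.

Set $Y=\gamma^2\mathcal N$. As $\mathcal N$ is nonincreasing, \eqref{hardy} gives $Y(\Sigma+1)\le C\int_{s_0}^{\Sigma+1}\omega Y\dd s$. Also $Y\le C\mathcal N(s_0)$ on $[s_0,s_0+2]$. Thus
\[
Y(s)\le C\mathcal N(s_0)+C\int_{s_0}^s\omega Y\dd r\qquad\forall s\ge s_0 .
\]
Because $\int_{s_0}^\infty\omega=1$, Gronwall's lemma yields $Y\le C\mathcal N(s_0)$. The claim follows from \eqref{start} and $s_0^{a-\theta q}\le1$.
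\end{proof}

\begin{theorem}\label{thm:tail}
Assume \eqref{poin}. Let $q\in[1,\infty)$, $b>1$, and let $u$ be the solution of the Dirichlet or of the Neumann problem with datum $u_0\in L^1(\Omega;\nu)\cap L^q(\Omega;\nu)$. Set $\tau=4m\lambda t$ and $M=\iota\,b\,\|u_0\|_1^{m-1}$. There is $C=C(m,q,b)$ such that
\begin{equation}\label{tail}
\nu\big(|u(t)|>k\big)\le C\,\|u_0\|_q^q\,k^{1-q}\,\tau^{\frac1{m-1}}\,e^{-\tau(k^{m-1}-M)}
\end{equation}
for all $t,k>0$ with $\tau k^{m-1}\ge1$.
\end{theorem}
\begin{proof}
By comparison, $|u|$ is at most the solution with datum $|u_0|$. By truncation and Fatou's lemma we may therefore work in the setting of the previous lemmas, where $\tau=t$. Put $s=tk^{m-1}\ge1$.

Suppose first that $q>1$. Take $T=\sqrt b\,t$, so that $s_0=\ell+tM$. By \eqref{BC}, $n(\cdot,s)$ is nondecreasing, hence $t^{-\theta q}n(t,s)\le C\mathcal N(s)$. If $s\ge s_0$, Lemma \ref{lem:aver} gives
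\[
n(t,s)\le C\,\|u_0\|_q^q\,t^{\theta q}s^{-a}e^{s_0-s}.
\]
If $1\le s<s_0$ the same bound follows from Chebyshev's inequality $n(t,s)\le\|u_0\|_q^q\,t^{\theta q}s^{-\theta q}$. Since $t^{\theta q}s^{-a}=t^\theta k^{1-q}$, this is \eqref{tail}.

Now let $q=1$. If $s\le2$ or $k^{m-1}\le M$, then \eqref{tail} follows from $n(t,s)\le\|u_0\|_1/k\le t^\theta\|u_0\|_1$. Otherwise set $t_0=k^{1-m}$, so that $(t-t_0)k^{m-1}\ge1$. By \eqref{L2} we have $\|u(t_0)\|_2^2\le Ck\|u_0\|_1$. The case $q=2$, applied to the datum $u(t_0)$, gives
\[
n(t,s)\le C\|u_0\|_1(t-t_0)^\theta e^{-(t-t_0)(k^{m-1}-M)}\le Ce\,\|u_0\|_1\,t^\theta e^{-t(k^{m-1}-M)}.\qedhere
\]
\end{proof}

No $b<1$ is allowed in the Neumann case: take $u\equiv1$, $b<k^{m-1}<1$, and let $t\to\infty$.

\begin{corollary}\label{cor:norm}
Under the assumptions of Theorem \ref{thm:tail}, $\exp(\alpha t|u(t)|^{m-1})$ is $\nu$-integrable on $\{|u(t)|>1\}$ for all $t>0$ and $\alpha<4m\lambda$. Moreover, with $C=C(m,q,b)$ independent of $\varrho\in[q,\infty)$,
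\begin{equation}\label{norm}
\|u(t)\|_\varrho^\varrho\le C\,\Gamma\Big(1+\frac{\varrho-q+1}{m-1}\Big)\,\tau^{-\frac{\varrho-q}{m-1}}\,e^{\tau M}\,\|u_0\|_q^q\qquad\forall t>0 .
\end{equation}
\end{corollary}
\begin{proof}
The first claim is immediate from \eqref{tail}. For the second, write $\|u(t)\|_\varrho^\varrho=\varrho\int_0^\infty k^{\varrho-1}\nu(|u(t)|>k)\dd k$. The range $k\le\tau^{-\theta}$ contributes at most $\tau^{-\theta(\varrho-q)}\|u_0\|_q^q$. On the remaining range use \eqref{tail} and
\[
\varrho\int_0^\infty k^{\varrho-q}\tau^\theta e^{-\tau k^{m-1}}\dd k=\frac{\varrho}{\varrho-q+1}\,\Gamma\big(1+\theta(\varrho-q+1)\big)\,\tau^{-\theta(\varrho-q)},
\]
noting that $\varrho/(\varrho-q+1)\le q$ and $\Gamma\ge1/2$ on $[1,\infty)$.
\end{proof}

\subsection{Converse implications}
Consider the smoothing effect
\begin{equation}\label{smooth}
\|u(t)\|_\varrho\le K\Big(t^{-\frac{\varrho-q}{\varrho(m-1)}}\|u_0\|_q^{q/\varrho}+\iota\|u_0\|_q\Big)\qquad\forall t>0,\ \forall u_0\in L^1(\Omega;\nu)\cap L^\infty(\Omega).
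\end{equation}

\begin{theorem}\label{thm:conv}
For each of the two problems the following are equivalent:
\begin{enumerate}
\item[(i)] \eqref{poin} holds for some $\lambda>0$;
\item[(ii)] for every pair $1\le q<\varrho<\infty$ there is $K$ such that \eqref{smooth} holds;
\item[(iii)] for one pair $1\le q<\varrho<\infty$ there is $K$ such that \eqref{smooth} holds.
\end{enumerate}
In the Neumann case they are also equivalent to
\begin{enumerate}
\item[(iv)] $\|f\|_2\le W_P(\|\nabla f\|+\|f\|_1)$ for some $W_P>0$ and all $f\in V$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). In the Dirichlet case (ii) follows at once from \eqref{norm}. In the Neumann case use \eqref{norm} up to the time at which $\tau\|u_0\|_q^{m-1}=1$, and the monotonicity of $\|u(t)\|_\varrho$ afterwards. Clearly (ii) implies (iii).

Assume (iii), and fix $t,\delta>0$ such that $32^{\varrho-1}(2K)^\varrho(t^{-\theta(\varrho-q)}+\delta^{\varrho/q-1})\le1/4$. Let $0\le f\in V$, with $\nu(f>0)\le\delta$ in the Neumann case. For $j\in\mathbb Z$ set
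\[
A_j=\{f>2^j\},\qquad \nu_j=\nu(A_j),\qquad \varphi_j=\min\{(2^{-j}f-1)_+,1\},
\]
and let $u$ be the solution with datum $\chi_{A_{j+1}}$. By \eqref{weak} and \eqref{energy},
\[
\int_\Omega u(t)\varphi_j\dd\nu\ge\nu_{j+1}-\sqrt{t\nu_{j+1}/2}\,\|\nabla\varphi_j\|\ge\frac{\nu_{j+1}}2-\frac t4\|\nabla\varphi_j\|^2 .
\]
On the other hand, by \eqref{smooth} and the choice of $t$ and $\delta$,
\[
\int_\Omega u(t)\varphi_j\dd\nu\le\int_{A_j}u(t)\dd\nu\le\frac{\nu_j}{32}+32^{\varrho-1}\|u(t)\|_\varrho^\varrho\le\frac{\nu_j}{32}+\frac{\nu_{j+1}}4 .
\]
Hence $\nu_{j+1}\le\nu_j/8+t\|\nabla\varphi_j\|^2$. Multiply by $4^j$ and sum over $j$. Since $\sum4^j\nu_j$ is finite and $\sum4^j\|\nabla\varphi_j\|^2\le\|\nabla f\|^2$, we get $\sum4^j\nu_j\le8t\|\nabla f\|^2$. Therefore
\begin{equation}\label{small}
\|f\|_2^2\le4\sum_j4^j\nu_j\le32\,t\,\|\nabla f\|^2 .
\end{equation}
In the Dirichlet case this is (i).

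In the Neumann case (i) clearly implies (iv), and (iv) also implies an inequality of the form \eqref{small} for all $f\ge0$ with $\nu(f>0)\le(2W_P)^{-2}$. It remains to deduce (i) from such an inequality. If (i) fails, there are $f_n\in V$ with $\overline{f_n}=0$, $\|f_n\|_2=1$ and $\|\nabla f_n\|\to0$. The weights are locally equivalent to $1$ and $\Omega$ is connected, so by Rellich's theorem a subsequence converges in $\nu$-measure to a constant. Being bounded in $L^2$, it converges in $L^1$, and the constant is $0$. Thus for large $n$ inequality \eqref{small} applies to $(|f_n|-\frac12)_+$ and gives $1\le\frac12+C\|\nabla f_n\|$, a contradiction.
\end{proof}

\section{Asymptotic estimates: the Neumann problem}\label{sec:asy}

In this section we assume \eqref{poin} with $\iota=1$, and $\ub\ne0$. We replace $u$ by $u(\cdot,t/(\lambda|\ub|^{m-1}))/\ub$ and $\rho_\mu$ by $\rho_\mu/\lambda$, so that $\ub=\lambda=1$. Until the statement of Theorem \ref{thm:rate} we take $u_0$ bounded. No constant will depend on $u_0$ or on the weights. Set
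\[
w=u-1,\qquad\beta=u^m-1 .
\]
These functions have the same sign and, with $c\in[\frac12,1]$ as in \eqref{sigma},
\begin{equation}\label{chord}
|\beta|\ge c|w|,\qquad|\beta|\ge2^{1-m}|w|^m .
\end{equation}

\begin{lemma}\label{lem:first}
There is $K=K(m)\ge1$ such that, for every $p\ge1$ and $t\ge1/2$,
\begin{equation}\label{first}
\|w(t)\|_2\le C(m)\,e^{-t/4},\qquad\int_{\{|u(t)|>K\}}|u(t)|^p\dd\nu\le C(m,p)\,e^{-4t}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\Psi(r)=\int_1^r(s^m-1)\dd s$, $\mathcal E=\int\Psi(u)\dd\nu$ and $D=\int\beta w\dd\nu$. Then $\frac c2\|w\|_2^2\le\mathcal E\le D$. Since $\overline w=0$, we have $D\le\|\beta-\overline\beta\|_2\|w\|_2$, while \eqref{chord} gives $\|w\|_2^2\le\min\{2D,\,CD^{2/(m+1)}\}$. By Lemma \ref{lem:chain} and \eqref{poin},
\[
\mathcal E'=-\|\nabla\beta\|^2\le-\|\beta-\overline\beta\|_2^2\le-\max\big\{\mathcal E/2,\ C^{-1}\mathcal E^{2m/(m+1)}\big\}.
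\]
As $2m/(m+1)>1$, we get $\mathcal E(1/4)\le C$, and then $\mathcal E(t)\le Ce^{-t/2}$ for $t\ge1/4$. This proves the first bound and shows that $\|u(1/4)\|_1\le C$.

Apply Theorem \ref{thm:tail} to the datum $u(1/4)$, with $q=1$ and $b=2$. Then $M\le C$, and $\tau=4m(t-\frac14)\ge2t\ge1$. Choose $K=K(m)$ with $K^{m-1}\ge\max\{2M,6\}$. For $k\ge K$ we have $\nu(|u(t)|>k)\le C\tau^\theta e^{-\tau k^{m-1}/2}$. Integrating in $k$, the second integral in \eqref{first} is at most $C\tau^\theta e^{-3\tau}\le Ce^{-4t}$.
\end{proof}

We shall use three auxiliary facts. First, \eqref{poin} and interpolation of $\|f\|_{p/2}$ between $\|f\|_1$ and $\|f\|_p$ give, for $p>2$ and $\xi\in(0,1)$,
\begin{equation}\label{pp}
(1-\xi)\|f\|_p^p\le\|\nabla(f^{p/2})\|^2+C(p,\xi)\|f\|_1^p\qquad\text{for }0\le f\in V\cap L^\infty(\Omega).
\end{equation}

Secondly, let $\Psi\in C^2((0,\infty)\times\mathbb R)$ be convex in $r$, let $\delta\in(0,1)$ and $m_\delta=m(1-\delta)^{m-1}$. Then, in the sense of distributions,
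\begin{equation}\label{entr}
\frac{\mathrm d}{\mathrm dt}\int_\Omega\Psi(t,u)\dd\nu\le\int_\Omega\Psi_t(t,u)\dd\nu-m_\delta\int_{\{|w|<\delta\}}\Psi_{rr}(t,u)|\nabla u|^2\dd\mu .
\end{equation}
To see this, apply Lemma \ref{lem:chain} to the function which equals $\Psi$ for $r\ge1/n$ and whose second derivative in $r$ is $\Psi_{rr}\chi_{\{|r|>1/n\}}$. Then discard the dissipation on $\{|w|\ge\delta\}$ and let $n\to\infty$.

Thirdly, for $0\le\zeta\in V\cap L^\infty(\Omega)$ and $0<t_1<t_2$ we have Kato's inequality
\begin{equation}\label{kato}
\int_\Omega\big(|w(t_2)|-|w(t_1)|\big)\zeta\dd\nu\le-\int_{t_1}^{t_2}\!\!\int_\Omega\nabla|\beta|\cdot\nabla\zeta\dd\mu\dd t .
\end{equation}
It follows from Lemma \ref{lem:chain} with $\Psi(1)=0$ and $\Psi'(r)=\max\{-1,\min\{1,n(r^m-1)\}\}$, letting $n\to\infty$.

The next lemma controls the region where $u$ is far from its mean value, and where the equation may degenerate.

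\begin{lemma}\label{lem:front}
Let $0<\gamma<4c$. For all sufficiently large $p$, depending on $m$ and $\gamma$,
\[
\|w(t)\|_p^p\le C(m,\gamma,p)\,e^{-\gamma t}\qquad\forall t\ge1/2 .
\]
\end{lemma}
\begin{proof}
Take $p\ge16$ such that $4c(1-1/p)>\gamma$ and $m(1-1/p)>1$. By \eqref{first}, $\|w(t)\|_1^p\le Ce^{-4t}$ and $\|w(1/2)\|_p\le C$. Let $\mathcal L\ge0$ be the self-adjoint operator on $L^2(\Omega;\nu)$ associated with the Dirichlet form $\|\nabla f\|^2$ on $V$, and let $R_\eta=(\eta+\mathcal L)^{-1}$ for $\eta>0$. The operator $\eta R_\eta$ preserves positivity and is a contraction on each $L^p(\Omega;\nu)$. For $f\ge0$, $R_\eta f$ is nonincreasing in $\eta$.

\smallskip
\noindent\emph{Step 1: decay of a potential.} Set $y=R_\eta|w|$ and $Y=\|y\|_p^p$, with $\eta\in(0,1)$ to be chosen. Let $\varphi=y(t_2)^{p-1}$. By convexity and \eqref{kato} with $\zeta=R_\eta\varphi$,
\[
Y(t_2)-Y(t_1)\le p\int_\Omega\varphi\,\big(y(t_2)-y(t_1)\big)\dd\nu\le p\int_{t_1}^{t_2}\!\!\int_\Omega\varphi\,\big(\eta R_\eta|\beta|-|\beta|\big)\dd\nu\dd t .
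\]
Hence the upper left Dini derivative of the continuous function $Y$ satisfies
\[
D^-Y\le p\int_\Omega y^{p-1}\,\eta R_\eta|\beta|\dd\nu-p\int_\Omega y^{p-1}|\beta|\dd\nu .
\]
Let $\xi\in(0,1)$. By \eqref{chord}, the equation $(\eta+\mathcal L)y=|w|$, inequality \eqref{pp} and $\|y\|_1\le\|w\|_1/\eta$,
\[
p\int_\Omega y^{p-1}|\beta|\dd\nu\ge4c\Big(1-\frac1p\Big)\|\nabla(y^{p/2})\|^2\ge4c\Big(1-\frac1p\Big)(1-\xi)Y-C_{\xi,\eta}\,e^{-4t}.
\]
Next, $|\beta|\le mK^{m-1}|w|+2|u|^m\chi_{\{|u|>K\}}$. By \eqref{first} and Young's inequality,
\[
p\int_\Omega y^{p-1}\,\eta R_\eta|\beta|\dd\nu\le\big(p\,\eta\,mK^{m-1}+\xi\big)Y+C_\xi\,e^{-4t}.
\]
We fix $\xi$ and $\eta$ so small that $D^-Y\le-\gamma Y+Ce^{-4t}$. Since $\gamma<4$ and $Y(1/2)\le C$, we obtain $Y(t)\le Ce^{-\gamma t}$.

\smallskip
\noindent\emph{Step 2: from the potential to the solution.} Fix $\delta\in(0,1)$ such that $\kappa:=4m_\delta(1-1/p)>4$. Let $X=\|w\|_p^p$ and $G=\min\{|w|,\delta\}^{p/2}$. By \eqref{entr},
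\begin{equation}\label{X1}
X'\le-\kappa\|\nabla G\|^2 .
\end{equation}
Let $\xi\in(0,\frac12)$ be a new parameter; constants without a subscript will not depend on it. By \eqref{first} and \eqref{pp},
\begin{equation}\label{X2}
X\le(1-\xi)^{-1}\|\nabla G\|^2+(K+1)^p\,\nu(|w|>\delta)+C_\xi\,e^{-4t}.
\end{equation}
The function $F=\min\{(2|w|/\delta-1)_+,1\}$ satisfies $F\le|w|/\delta$, $|\nabla F|\le C|\nabla G|$ and $\|F\|_1\le CX$. The spectral theorem and the inequality $1\le\xi s+(1+\xi s)^{-1}$, $s\ge0$, give
\[
\nu(|w|>\delta)\le\|F\|_2^2\le\xi\|\nabla F\|^2+\frac1\xi\int_\Omega F\,R_{1/\xi}F\dd\nu .
\]
Now $R_{1/\xi}F\le R_\eta F\le y/\delta$ and $Fy\le\xi^2F+\xi^{2-2p}y^p$. Therefore
\[
\nu(|w|>\delta)\le C\xi\big(\|\nabla G\|^2+X\big)+C_\xi Y .
\]
Insert this in \eqref{X2} and take $\xi$ small. Since $\kappa>4$, Step 1 yields $4X\le\kappa\|\nabla G\|^2+Ce^{-\gamma t}$. By \eqref{X1}, $X'\le-4X+Ce^{-\gamma t}$, and the claim follows.
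\end{proof}

\begin{theorem}\label{thm:rate}
Assume \eqref{poin} with $\iota=1$. Let $u$ be the solution of the Neumann problem with datum $u_0\in L^1(\Omega;\nu)$, $\ub\ne0$. Let $\varrho\in[1,\infty)$ and $0<\sigma<\sigma_\varrho$, with $\sigma_\varrho$ as in \eqref{sigma}. Then
\begin{equation}\label{rate}
\|u(t)-\ub\|_\varrho\le C\,|\ub|\,e^{-\sigma\lambda|\ub|^{m-1}t}\qquad\text{whenever }\lambda|\ub|^{m-1}t\ge1,
\end{equation}
where $C$ depends only on $m$, $\varrho$ and $\sigma$.
\end{theorem}
\begin{proof}
We prove the estimate for bounded data, with $\ub=\lambda=1$ and $t\ge1/2$. The general case follows by scaling, truncation of the datum and Fatou's lemma. The maximum in \eqref{sigma} is attained at some $r\in(0,1)$, and $\|w\|_\varrho\le\|w\|_{1/r}$. Replacing $\varrho$ by $1/r$, we may therefore suppose that $\varrho>1$ and that, for some $\delta\in(0,1)$,
\[
\sigma\varrho<4c,\qquad\sigma<\sigma':=4m_\delta\,\frac{\varrho-1}{\varrho^2}.
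\]

Define $\Phi$ and $J$ by
\[
\Phi(0)=\Phi'(0)=0,\qquad\Phi''(z)=\max\{1,|z|\}^{\varrho-2},\qquad J(z)=\int_0^z\sqrt{\Phi''(s)}\dd s .
\]
We have $\Phi\le z\Phi'$, and both sides are comparable to $|z|^\varrho$ for $|z|\ge1$. Moreover
\begin{equation}\label{PhiJ}
J(z)^2\ge\frac{4(\varrho-1)}{\varrho^2}\,z\Phi'(z)\qquad\forall z\in\mathbb R .
\end{equation}
This is clear for $|z|\le1$, and for $z\ge1$ a computation gives
\[
\frac{\varrho^2}4J^2-(\varrho-1)z\Phi'=(\varrho-2)\big(z^{\varrho/2}-z\big)+\Big(\frac\varrho2-1\Big)^2\ge0 .
\]
The case $z\le-1$ follows by symmetry.

Let $t_0\ge1$ be a time to be chosen. For $t\ge t_0$ set
\[
\varepsilon(t)=\delta e^{-\sigma(t-t_0)},\qquad z=\frac w\varepsilon,\qquad\hat z=\frac{\max\{-\delta,\min\{w,\delta\}\}}\varepsilon,\qquad Z(t)=\int_\Omega\Phi(z)\dd\nu .
\]
By \eqref{entr} and \eqref{poin},
\[
Z'\le\sigma\int_\Omega z\Phi'(z)\dd\nu-m_\delta\int_\Omega J(\hat z)^2\dd\nu+m_\delta\Big(\int_\Omega J(\hat z)\dd\nu\Big)^2 .
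\]
Since $\varepsilon\le\delta$, we have $J(\hat z)=z$ where $|z|\le1$, and $|J(\hat z)-z|\le C\Phi(z)$ elsewhere. As $\overline z=0$, the last term is at most $CZ^2$. Using \eqref{PhiJ} on $\{|w|\le\delta\}$, we get
\[
Z'\le-(\sigma'-\sigma)Z+CZ^2+C\varepsilon^{-\varrho}\int_{\{|w|>\delta\}}|w|^\varrho\dd\nu .
\]
Apply Lemma \ref{lem:front} with $\gamma=\sigma\varrho$ and $p\ge\max\{\varrho,2\}$. It gives
\[
Z'\le-(\sigma'-\sigma)Z+C_1Z^2+C_1e^{-\sigma\varrho t_0},
\]
with $C_1$ independent of $t_0$. It also shows that $Z(t_0)\to0$ as $t_0\to\infty$, uniformly in $u_0$.

Let $Z_0=(\sigma'-\sigma)/(2C_1)$. Choose $t_0=t_0(m,\varrho,\sigma)$ so large that $Z(t_0)<Z_0$ and the right hand side above is negative at $Z=Z_0$. Then $Z\le Z_0$ on $[t_0,\infty)$. Hence $\|z\|_\varrho^\varrho\le1+CZ_0$, that is $\|w(t)\|_\varrho\le Ce^{-\sigma t}$ for $t\ge t_0$. On $[\frac12,t_0]$ the same bound follows from Lemma \ref{lem:front}.
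\end{proof}

\section{An example: sharpness of the estimates}\label{sec:ex}

Let $\Omega=(0,\infty)$ and $\rho_\nu=\rho_\mu=e^{-x}$, so that the equation reads $u_t=(u^m)_{xx}-(u^m)_x$. If $f\in V$ and $f(0)=0$, then $\int f^2\dd\nu=2\int ff'\dd\nu$, whence $\|f\|_2\le2\|f'\|$. Since $\|f-\overline f\|_2\le\|f-f(0)\|_2$, inequality \eqref{poin} holds for both problems with $\lambda=1/4$. Thus $\tau=mt$.

\subsection{The smoothing estimates}
For $A,\tau>0$ with $A\tau^\theta<1$ set
\[
U_{A,\tau}(x)=\tau^{-\theta}\big(x+\log(A\tau^\theta)\big)_+^\theta .
\]
In terms of $v=mu^{m-1}$, the equation on the positivity set is $v_t=vv_{xx}+\theta v_x^2-vv_x$, and it is solved by $v=(x+\theta\log t+\text{const})/t$. Moreover $U_{A,\tau}^m$ is $C^1$, vanishes near $x=0$ and grows polynomially. Hence, as long as $A(\tau_0+mt)^\theta<1$, the function $U_{A,\tau_0+mt}$ is the energy solution of both problems with datum $U_{A,\tau_0}$. Direct integration gives
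\begin{equation}\label{U}
\nu(U_{A,\tau}>k)=A\,\tau^\theta e^{-\tau k^{m-1}},\qquad\|U_{A,\tau}\|_q^q=A\,\Gamma(1+\theta q)\,\tau^{-\theta(q-1)} .
\end{equation}

\begin{proposition}\label{pro:sharp1}
For both problems the following hold.
\begin{enumerate}
\item[(a)] Given $t,k>0$ with $\tau k^{m-1}\ge1$, there is a datum with $\tau\|u_0\|_1^{m-1}\le C(m)$ such that
\[
\nu(u(t)>k)\ge\frac1{e\,\Gamma(1+\theta q)}\,\|u_0\|_q^q\,k^{1-q}\,\tau^\theta e^{-\tau k^{m-1}}\qquad\forall q\ge1 .
\]
\item[(b)] There is $u_0\in L^1(\Omega;\nu)$ such that $\int_\Omega\exp(4m\lambda t|u(t)|^{m-1})\dd\nu=\infty$ for all $t>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), take $u_0=U_{A,\tau_0}$ with $\tau_0=k^{1-m}\le\tau$ and $A=(3\tau)^{-\theta}$, and use \eqref{U}.

For (b), take $u_0=\sum_{j\ge1}U_{A_j,\tau_j}$ with $A_j=2^{-j}$ and $\tau_j=4^{-j}$, which is integrable by \eqref{U}. Given $t$, by comparison $u(t)\ge U_{A_j,\tau_j+\tau}$ for all large $j$. The integral is therefore at least $A_j(\tau+\tau_j)^{\theta+1}/\tau_j$, which diverges as $j\to\infty$.
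\end{proof}

Letting $\tau_0\to0$ in the family $U_{A,\tau_0+mt}$, we see from \eqref{U} that for $q=1$ the growth in $\varrho$ of the constant in \eqref{norm} is also exact.

\subsection{The rate of convergence}

\begin{proposition}\label{pro:sharp2}
Let $\varrho\in[1,\infty)$, let $c$ be either of the two constants in \eqref{sigma}, and let $\sigma>\sigma_\varrho$. There is a bounded datum with $\ub>0$, nonnegative if $c=1$, such that the solution of the Neumann problem satisfies
\[
\liminf_{t\to\infty}\frac1t\log\|u(t)-\ub\|_\varrho>-\sigma\lambda\ub^{m-1}.
\]
\end{proposition}
\begin{proof}
Choose $l\in(-1,0]$ with $c=(1-l^m)/(1-l)$. That is, $l=0$ if $c=1$, and otherwise $-l$ is the minimizer in \eqref{sigma}. Fix $c'\in(c,m)$. Let $u_0=1$ on $(0,x_0)$ and $u_0=l$ on $(x_0,\infty)$, where $x_0$ is so large that $\ub=1-(1-l)e^{-x_0}$ is positive and
\[
\delta:=\ub-l-(1-l)\,c/c'>0 .
\]

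By comparison $l\le u\le1$. Moreover $u(\cdot,t)$ is nonincreasing. Indeed, $u$ is an a.e.\ limit of classical solutions of Neumann problems on bounded intervals, with a non-degenerate nonlinearity $\phi$ in place of $r^m$ and with smooth data, which can be taken nonincreasing \cite[proof of Th.~3.12]{GMP}. For such solutions $\psi=\phi(u)_x$ solves $\psi_t=(\phi'(u)(\psi_x-\psi))_x$ and vanishes at the endpoints, so $\psi\le0$ by the maximum principle.

We first locate the front. Taking $\varphi=e^{\min\{x,n\}}$ in \eqref{weak}, we get
\[
\int_0^n(u(t)-l)\dd x\le(1-l)x_0+(1-l^m)t=(1-l)(x_0+ct).
\]
By monotonicity $x(u(x,t)-l)\le(1-l)(x_0+ct)$. Hence $\ub-u(x,t)\ge\delta$ for $x\ge c't+x_1$, where $x_1=c'x_0/c$.

Set $W(x,t)=\int_x^\infty(\ub-u(y,t))e^{-y}\dd y$. This function is bounded and continuous. It is nonnegative, because $\ub-u$ is nondecreasing and has zero mean. By the above and by H\"older's inequality,
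\begin{equation}\label{W}
W(x,t)\ge\delta e^{-x}\ \ \text{for }x\ge c't+x_1,\qquad W(x,t)\le\|u(t)-\ub\|_\varrho\,e^{-(1-1/\varrho)x}\ \ \text{for }x\ge0 .
\end{equation}
Since $r\mapsto mr-r^m$ is nondecreasing on $[-1,1]$, in the sense of distributions
\[
W_t=e^{-x}(u^m)_x\ge me^{-x}u_x=m(W_{xx}+W_x).
\]
Comparison with the solution of this linear equation with zero boundary values gives, for $0<s<t$,
\[
W(x,t)\ge\int_0^\infty\frac{1-e^{-xy/(ms)}}{\sqrt{4\pi ms}}\,e^{-\frac{(y-x-ms)^2}{4ms}}\,W(y,t-s)\dd y .
\]
Let $\alpha\in(0,1)$, $\xi\ge0$ and $\zeta=c'(1-\alpha)$. Take $s=\alpha t$ and $x=\xi t+1$, and keep only $y\in(\zeta t+x_1,\zeta t+x_1+1)$. By \eqref{W},
\[
\Lambda:=-\liminf_{t\to\infty}\frac1t\log\|u(t)-\ub\|_\varrho\le\zeta+\frac{(\zeta-\xi-m\alpha)^2}{4m\alpha}-\Big(1-\frac1\varrho\Big)\xi .
\]
We make three choices of the parameters.
\begin{itemize}
\item With $\xi=\zeta$ and $\alpha\to0$ we get $\Lambda\le c'/\varrho$.
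\item With $r=\min\{1/\varrho,1/2\}$, $\xi=m(1-2r)$ and $\alpha\to1$ we get $\Lambda\le mr(1-r)$.
\item If $m>2c'$, with $\xi=0$ and $\alpha=c'/(m-c')$ we get $\Lambda\le c'(1-c'/m)$.
\end{itemize}
The concave function $r\mapsto r\min\{c',m(1-r)\}$ is maximal at $r=\max\{1/2,\,1-c'/m\}$. Its maximum over $[0,1/\varrho]$ is therefore one of these three bounds. Consequently $\Lambda/\lambda=4\Lambda$ is at most the quantity \eqref{sigma} with $c'$ in place of $c$. It now suffices to take $c'$ close to $c$, and then $x_0$ so large that $\ub$ is close to $1$.
\end{proof}

\end{document}
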